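\documentclass[aps,prx,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\geant}{\textsc{Geant}4}
\newcommand{\cstwo}{\textsc{CaloScore}~v2}

\begin{document}

\title{Single-shot Calorimeter Shower Simulation with Certified Fidelity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distilling a diffusion model into one function evaluation makes calorimeter simulation fast, but changes the generated showers by an uncontrolled amount. We show how to convert this loss of fidelity into a cost in running time. A single-shot student that is causal in the injected noise is combined with random spot checks of its teacher. For any teacher with Gaussian steps and any such student, the showers follow the teacher to within $\delta+3/n$ in total variation, at 95\% confidence after $n$ calibration runs. The mean number of network evaluations is $1+\mathcal{O}(\eps\sqrt{mL}+\eps^2L)$, where $\eps$ measures the distillation error, $2m$ noise channels are read by the student, and $L$ is logarithmic in $1/\delta$. The numbers of voxels and of teacher steps do not otherwise enter, and a matching lower bound holds in the single-shot regime. The results are theoretical, and no networks were trained.
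\end{abstract}

\maketitle

\section{Introduction}

Collider experiments need more simulated calorimeter showers than \geant\ can supply. Generative models can close this gap, provided that the showers are cheap and that their errors stay below the statistical precision of an analysis. Larger samples make both requirements harder to meet.

Adversarial networks~\cite{calogan}, normalizing flows~\cite{caloflow,caloflow2}, and diffusion and flow matching models~\cite{caloscore,calodiffusion,calodream} have all been used for this task, and are compared in the CaloChallenge review~\cite{challenge}. Mikuni and Nachman obtained the first single-shot diffusion model for showers, \cstwo~\cite{v2}, by progressive distillation~\cite{salimans} of a 512-step teacher. The price was fidelity: on dataset 2, the area under the curve (AUC) of a low-level classifier rose from 0.597 to 0.755. They left open how to keep the precision of the teacher. One-step models have since improved~\cite{clouds}, and CaloTrilogy~\cite{trilogy} reports one-step quality competitive with a 200-step diffusion model. This evidence comes from chosen observables and classifiers, which can reveal a discrepancy but cannot exclude one.

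Two kinds of guarantee are available in the wider literature. Error bounds for one-step generators rely on regularity assumptions and leave a bias set by the training error~\cite{lyu,gao,yakovlev}. Speculative sampling~\cite{debortoli,hu,soen} has no bias, but evaluates the teacher at every one of its $K$ steps, so it saves latency and not total computation. Skipping the verification has been studied as a lossy option for language models~\cite{skip}.

In this work, we obtain the distribution of the teacher, to a certified tolerance, at a cost that tends to one evaluation as the student improves. The certificate covers every observable and every classifier. It requires no smoothness of the networks or of the data, and it holds however well the student was trained. Training quality affects only the speed. We also prove that the number of teacher calls is optimal up to a constant in the single-shot regime. To our knowledge, neither bound was known.

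Several ingredients are borrowed. Our student is a discrete-time variant of stochastic flow maps~\cite{ssfm,ito}, and its loss is probability density distillation~\cite{wavenet}, brought to calorimetry in Ref.~\cite{caloflow2}. Our first sampler combines the reflection coupling~\cite{bourabee} used in Refs.~\cite{debortoli,hu} with the squeeze method~\cite{devroye}. The second uses rejection with an estimated likelihood ratio~\cite{beskos,fors,chen} and a randomized parametrix series~\cite{bally}, a combination used for exact simulation of diffusions by Blanchet, Jin and Liu~\cite{blanchet}. The calibration is a Wilks tolerance limit~\cite{wilks}, related to conformal calibration of cached denoisers~\cite{muninn}. What we add is to apply the correction to the input noise of a single-shot model, where an unchecked step costs no evaluation, and to determine how many checks are needed.

Section~\ref{sec:diff} defines the teacher and the student, and Sec.~\ref{sec:sample} gives the samplers. Section~\ref{sec:data} relates the guarantees to the CaloChallenge, and Sec.~\ref{sec:train} covers training and calibration. The main theorems are proved in Sec.~\ref{sec:results}, and Sec.~\ref{sec:concl} discusses their limits.

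\section{Diffusion Models}
\label{sec:diff}

A teacher is any chain in $\mathbb{R}^d$ of the form
\begin{equation}
x_k=\mu_k(x_{k-1})+\gamma_k\xi_k,\qquad k=1,\dots,K,
\label{eq:teacher}
\end{equation}
with measurable maps $\mu_k$, scales $\gamma_k>0$ and independent standard normal vectors $\xi_k$. The shower is $x_K$. The initial state $x_0$ and the conditioning variables are drawn first. All networks may depend on them, and we suppress them in the notation.

For example, take the \cstwo\ denoiser $x_\theta$, with $\alpha_t=\cos(\pi t/2)$ and $\sigma_t=\sin(\pi t/2)$. An ancestral step~\cite{ddpm} from $t$ to $s<t$ has $\gamma_k^2=1-\alpha_t^2/\alpha_s^2$ and
\begin{equation}
\mu_k(x)=\frac{\alpha_t\sigma_s^2}{\alpha_s\sigma_t^2}\,x+\frac{\alpha_s\gamma_k^2}{\sigma_t^2}\,x_\theta(x,t).
\end{equation}

A \emph{causal student} is a network $M_k$, taking the step index as an input, that predicts the mean of step $k$ directly from the earlier noise:
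\begin{equation}
y_0=x_0,\qquad y_k=M_k(\xi_1,\dots,\xi_{k-1})+\gamma_k\xi_k .
\label{eq:student}
\end{equation}
This is not a recursion, so the shower $y_K$ costs one evaluation. The disagreement with the teacher at step $k$ is the residual
\begin{equation}
\Delta_k=\frac{\mu_k(y_{k-1})-M_k}{\gamma_k},
\end{equation}
a function of $\xi_1,\dots,\xi_{k-1}$. We call the computation of one residual a \emph{check}. It takes one teacher evaluation and at most two student evaluations, whatever the value of $k$.

Let $Q$ be the law under which the $\xi_k$ are independent standard normal vectors. Let $P$ be the law under which $\xi_k\sim\mathcal{N}(\Delta_k,I)$ given the past. Under $P$, Eq.~\eqref{eq:student} gives $y_k\sim\mathcal{N}(\mu_k(y_{k-1}),\gamma_k^2I)$ given the past. Therefore \emph{any causal student reproduces the teacher exactly when its input noise is drawn from $P$}. The whole distillation error is the difference between $Q$ and $P$, and the chain rule for relative entropy gives
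\begin{equation}
\mathcal{L}\equiv\frac12\sum_{k=1}^K\E_Q|\Delta_k|^2=\mathrm{KL}(Q\,\|\,P).
\label{eq:loss}
\end{equation}
By Pinsker's inequality, the uncorrected student is within $\sqrt{\mathcal{L}/2}$ of the teacher in total variation (TV). Our aim is to remove this error with few checks.

\section{Sample Generation}
\label{sec:sample}

Fix numbers $B_k\ge0$, which we call the envelope, and define
\begin{equation}
\eps^2=\sum_kB_k^2,\quad V=\{|\Delta_k|>B_k\text{ for some }k\},
\end{equation}
and $\tau=P(V)$. Let $\bar\Delta_k$ be $\Delta_k$ shortened to length $B_k$ whenever it is longer, and define $\bar P$ like $P$ with $\bar\Delta_k$ in place of $\Delta_k$. The two laws have the same density outside $V$, so
\begin{equation}
\bar P(V)=\tau,\qquad \TV(P,\bar P)\le\tau .
\label{eq:tau}
\end{equation}
Both samplers below target $\bar P$ and end with one evaluation of $y_K$. A parameter $c\ge2$ sets their accuracy.

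\emph{Stepwise sampler.} Set $p_k=\min\{1,cB_k+B_k^2/2\}$. For $k=1,\dots,K$, draw a standard normal $\xi_k$ and a uniform $U_k\in[0,1]$. If $U_k\ge p_k$, keep $\xi_k$ and evaluate nothing. Otherwise check step $k$, and if
\begin{equation}
U_k<a_k\equiv1-\exp\!\big(\bar\Delta_k\cdot\xi_k-|\bar\Delta_k|^2/2\big),
\end{equation}
reflect $\xi_k$ in the hyperplane $\{\xi:\bar\Delta_k\cdot\xi=|\bar\Delta_k|^2/2\}$.

The cost of this sampler grows as $\sqrt K$. We can remove that growth when the student reads only a summary of the noise. Divide the steps into $m$ windows of length $w=K/m$. Let $Z_k$ list, for every window, the two sums $\sum_j\xi_j$ and $\sum_jj\,\xi_j$ over its steps $j\le k$. A student is \emph{windowed} if $M_k$ depends on the noise only through $Z_{k-1}$. With $m=K$ this includes every causal student. Define the state $S_k=(Z_{k-1},\xi_k)$. It determines $y_k$, $Z_k$ and $\Delta_{k+1}$, so it is a Markov chain under both $Q$ and $\bar P$.

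\emph{Block sampler.} Take a windowed student and an envelope with a constant value $B$ in each window. In a window with $20cB>1$, check every step and draw $\xi_k\sim\mathcal{N}(\bar\Delta_k,I)$. Cut every other window into as few blocks $\{a+1,\dots,b\}$ as possible, subject to
\begin{equation}
\eps_{ab}\equiv B\sqrt{b-a}\le\frac1{20c}.
\label{eq:block}
\end{equation}
For $a<j\le k\le b$, let $\zeta_{jk}=\E_Q[\xi_j\mid S_{j-1},S_k]$. We have $\zeta_{kk}=\xi_k$ and put $\ell_{kk}=1$. For $\nu=k-j\ge1$, Gaussian conditioning on the two sums is a straight-line fit to $\xi_j,\dots,\xi_{k-1}$, which gives
\begin{equation}
\zeta_{jk}=\sum_{i=0}^{\nu-1}\frac{4\nu-2-6i}{\nu(\nu+1)}\,\xi_{j+i},\quad
\ell_{jk}\equiv\frac{4\nu-2}{\nu(\nu+1)}.
\end{equation}
Under $Q$, and given the noise before step $j$,
\begin{equation}
\zeta_{jk}\sim\mathcal{N}(0,\ell_{jk}I),\quad
\xi_j\,|\,S_k\sim\mathcal{N}\big(\zeta_{jk},(1-\ell_{jk})I\big).
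\label{eq:cond}
\end{equation}
Set $\beta_{jk}=B\sqrt{\ell_{jk}}$ and $p_{jk}=\tfrac52c\beta_{jk}$. Since $\ell_{jk}\le4/\nu$ and $\sum_{\nu\le N}\nu^{-1/2}\le2\sqrt N-1$ for $N\ge1$,
\begin{equation}
\sum_{j=a+1}^k\beta_{jk}\le4\eps_{ab},\qquad
\sum_{j=a+1}^kp_{jk}\le10c\,\eps_{ab}\le\frac12 .
\label{eq:sums}
\end{equation}
Finally, let
\begin{equation}
r_{jk}=\exp\!\big(\bar\Delta_j\cdot\zeta_{jk}-\ell_{jk}|\bar\Delta_j|^2/2\big)-1,
\end{equation}
and let $\tilde r_{jk}$ be $r_{jk}$ clipped to $[-p_{jk}/2,\,p_{jk}/2]$. The blocks are processed in order. Given $S_a$, one trial is as follows.
\begin{enumerate}
\item Draw $\xi_{a+1},\dots,\xi_b$ from $Q$.
\item Compute $H_b$ recursively, with $H_a=1$. For $k>a$, select $j\in\{a+1,\dots,k\}$ with probability $p_{jk}$, or select nothing with the remaining probability. If nothing is selected, $H_k=1$. Otherwise check step $j$ and set $H_k=1+H_{j-1}\tilde r_{jk}/p_{jk}$.
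\item Accept with probability $H_b/2$.
\end{enumerate}
By induction $0\le H_k\le2$, so the last step is well defined. Trials are repeated until one is accepted, and only $S_b$ is passed on. About half of the trials are rejected, but a trial without a check evaluates no network.

\section{Fast Calorimeter Simulation Challenge 2022}
\label{sec:data}

The challenge datasets used in Ref.~\cite{v2} have 368, 6480 and 40500 voxels, most conveniently generated after a logit transformation. Undoing this transformation, normalizing each layer and applying the readout threshold are fixed maps, which cannot increase TV. A guarantee for $x_K$ therefore holds for the physical shower.

\cstwo\ generates the layer energies first and the voxels second. Our method applies to each stage, with the second stage calibrated on layer energies from the first teacher. The two TV errors then add, and the baseline cost is one evaluation per stage, as in Ref.~\cite{v2}. All guarantees concern the joint law of the incident energy and the shower, for the energy spectrum used in calibration.

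For a fixed classifier, the AUC against \geant\ is the expectation of a function of the generated shower with values in $[0,1]$. The same is true of the probability of a histogram bin. If a sampler is within TV distance $t$ of the teacher, then
\begin{equation}
\big|\mathrm{AUC}_{\rm sampler}-\mathrm{AUC}_{\rm teacher}\big|\le t
\label{eq:auc}
\end{equation}
for all classifiers at once, and no bin probability moves by more than $t$. By the triangle inequality, the Earth mover's distance to \geant\ of a bounded observable changes by at most $t$ times its range.

\section{Model Architecture and Training Details}
\label{sec:train}

The student may be any network, for example a \textsc{U-net} with $2m$ input channels for $Z_{k-1}$ in addition to $x_0$. An unbiased estimate of Eq.~\eqref{eq:loss} is $K|\Delta_k|^2/2$, with $k$ uniform and the noise drawn from $Q$. Training thus takes one check per example, and needs neither teacher trajectories nor repeated halving of the step count.

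After training, choose a positive shape $\hat B_k$, constant in each window, such as the root mean square residual on a separate sample. Draw $n$ independent noise sequences from $P$ by checking every step, at a cost of $2K$ evaluations each. For each sequence record $T=\max_k|\Delta_k|/\hat B_k$, and set
\begin{equation}
B_k=\hat B_k\max\{T_1,\dots,T_n\}.
\label{eq:cal}
\end{equation}
For any $\lambda>0$, with probability at least $1-e^{-\lambda}$ over these runs,
\begin{equation}
\tau\le\lambda/n .
\label{eq:wilks}
\end{equation}
To see this, assume $\lambda<n$ and let $q$ be the smallest number with $P(T>q)\le\lambda/n$. Then $P(T\ge q)\ge\lambda/n$. The bound can fail only if every $T_i<q$, which has probability at most $(1-\lambda/n)^n\le e^{-\lambda}$.

The resulting $\eps$ is a worst-case analogue of $\sqrt{2\mathcal{L}}$. If $P(|\Delta_k|>u\hat B_k)\le2e^{-u^2/\kappa^2}$ for all $k$ and $u$, a union bound gives $\eps^2\le\kappa^2[\lambda+\ln(2nK)]\sum_k\hat B_k^2$ with probability at least $1-e^{-\lambda}$. No such tail condition is used below.

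\section{Results}
\label{sec:results}

We first bound the error and the cost of the samplers. Throughout, $G$ is a standard normal variable with density $\phi$ and distribution function $\Phi$, and
\begin{equation}
\psi(c)=\E(G-c)_+\le\frac{\phi(c)}{1+c^2}.
\label{eq:psi}
\end{equation}

\begin{theorem}
\label{thm:upper}
Take any teacher, any envelope and any $c\ge2$.

(a) For any causal student, the stepwise sampler is within $\tau+\psi(c)\,\eps\sqrt K$ of the teacher in TV. It makes at most $c\,\eps\sqrt K+\eps^2/2$ checks on average.

(b) For any windowed student and an envelope constant in each window, let $\Gamma=\eps\sqrt m+29c\,\eps^2$. The block sampler is within $\tau+18\psi(c)\Gamma$ of the teacher in TV. It makes at most $41c\,\Gamma$ checks on average.
\end{theorem}

\begin{proof}[Proof of (a)]
Suppose first that every step is checked. Let $f_0$ and $f_1$ be the densities of $\mathcal{N}(0,I)$ and $\mathcal{N}(\bar\Delta_k,I)$. The unreflected draws have density $\min(f_0,f_1)$. The reflection exchanges $f_0$ and $f_1$, so it maps the remainder $(f_0-f_1)_+$ to $(f_1-f_0)_+$. The total is $f_1$, and this ideal sampler has law $\bar P$.

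Run the actual sampler with the same random numbers. The two can first differ at step $k$ only if $p_k\le U_k<a_k$, which requires $p_k<1$. Now $a_k\le-\bar\Delta_k\cdot\xi_k+B_k^2/2$, and $\bar\Delta_k$ is fixed by the past. The conditional probability of a difference is therefore at most
\[
\E\big(|\bar\Delta_k|G-cB_k\big)_+\le B_k\psi(c).
\]
Sum over $k$, use $\sum_kB_k\le\eps\sqrt K$, and add Eq.~\eqref{eq:tau}. The mean number of checks is $\sum_kp_k$.
\end{proof}

\begin{proof}[Proof of (b)]
Fix a block with $B>0$, since for $B=0$ the sampler is exact and makes no check. Expectations are taken under $Q$ given $S_a$, and sums over $j$ run from $a+1$ to $k$.

\emph{The target density.} The likelihood ratio of $\bar P$ to $Q$ up to step $k$ is $\Lambda_k=\prod_je^{\bar\Delta_j\cdot\xi_j-|\bar\Delta_j|^2/2}$. The state $S_k$ thus has density $g_k=\E[\Lambda_k\mid S_k]$ relative to its law under $Q$. Telescoping gives
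\[
\Lambda_k=1+\sum_j\Lambda_{j-1}\big(e^{\bar\Delta_j\cdot\xi_j-|\bar\Delta_j|^2/2}-1\big).
\]
Condition term $j$ on $S_k$ and the noise before step $j$. By Eq.~\eqref{eq:cond}, the bracket becomes $r_{jk}$, a function of $(S_{j-1},S_k)$. Next condition on these two states only. By the Markov property, $\Lambda_{j-1}$ becomes $g_{j-1}$. Hence
\begin{equation}
g_k=1+\sum_j\E[g_{j-1}r_{jk}\mid S_k],\qquad g_a=1.
\label{eq:g}
\end{equation}
The variable $H_{j-1}$ depends only on the noise before step $j$ and on independent selections. The same argument therefore shows that $\tilde g_k=\E[H_k\mid S_k]\in[0,2]$ satisfies
\begin{equation}
\tilde g_k=1+\sum_j\E[\tilde g_{j-1}\tilde r_{jk}\mid S_k],\qquad \tilde g_a=1.
\label{eq:gt}
\end{equation}

\emph{The effect of clipping.} Condition on $S_{j-1}$ and drop the indices. Then $r=e^X-1$ with $X=uG-u^2/2$ and $0\le u\le\beta$, so
\[
\E|r|=2\,\TV\big(\mathcal{N}(u,1),\mathcal{N}(0,1)\big)\le\beta .
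\]
The clipping level is $\rho=\frac54c\beta$, and $\rho\le\frac14$ by Eq.~\eqref{eq:sums}. It follows that $\ln(1+\rho)\ge\frac78\rho=\frac{35}{32}c\beta$. Also $c\beta\le\frac15$ and $c\ge2$ give $u^2/2\le c\beta/40$. Using $1-e^{-z}\le z$ and a Gaussian change of measure,
\begin{align*}
\E(r-\rho)_+&\le\E\big[e^X\big(X-\ln(1+\rho)\big)_+\big]\\
&=\E\big(uG+u^2/2-\ln(1+\rho)\big)_+\le\beta\psi(c),\\
\E(-r-\rho)_+&\le\E\big(-uG+u^2/2-\rho\big)_+\le\beta\psi(c).
\end{align*}
Thus $\E|\tilde r-r|\le2\beta\psi(c)$.

Let $e=\max_k\E|\tilde g_k-g_k|$. Subtract Eq.~\eqref{eq:g} from Eq.~\eqref{eq:gt} and write $\tilde g\tilde r-gr=\tilde g(\tilde r-r)+(\tilde g-g)r$. With Eq.~\eqref{eq:sums} and $\eps_{ab}\le1/40$,
\[
e\le4\eps_{ab}\big(4\psi(c)+e\big)\le16\psi(c)\eps_{ab}+e/10 .
\]
Therefore $e\le18\psi(c)\eps_{ab}$, which is below $0.005$ by Eq.~\eqref{eq:psi}. The accepted state has density $\tilde g_b/\E\tilde g_b$, and $|\E\tilde g_b-1|\le e$. Its TV distance from the target is at most $e$, for every $S_a$.

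\emph{The cost of a block.} Each level of the recursion makes a check with probability at most $\eta=10c\,\eps_{ab}\le\frac12$, and otherwise stops. A trial therefore makes at most $\eta/(1-\eta)\le20c\,\eps_{ab}$ checks on average. It is accepted with probability $\E\tilde g_b/2\ge0.995/2$. By Wald's identity, the block takes at most $41c\,\eps_{ab}$ checks on average.

\emph{Summing over blocks.} Write $\eps_i=B\sqrt w$ for window $i$. If $20cB>1$, the window is sampled exactly with $w\le400c^2\eps_i^2$ checks. Otherwise the maximal block length is $\lfloor(20cB)^{-2}\rfloor\ge\frac12(20cB)^{-2}$, so there are at most $1+800c^2\eps_i^2$ blocks. By the Cauchy--Schwarz inequality, their values of $\eps_{ab}$ sum to at most $\eps_i+29c\,\eps_i^2$. Errors of successive Markov kernels add, and $\sum_i\eps_i\le\eps\sqrt m$. Since $y_K$ is a function of $S_K$, Eq.~\eqref{eq:tau} completes the proof.
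\end{proof}

By Eq.~\eqref{eq:psi}, $18\psi(c)\Gamma\le84(\eps\sqrt m+\eps^2)e^{-c^2/2}$. Choosing $c\ge2$ just large enough to bring this below $\delta$, and applying Eq.~\eqref{eq:wilks}, gives our main result.

\begin{corollary}
\label{cor:main}
Take any teacher, any windowed student and any $\delta>0$. Calibrate the envelope on $n$ runs, and let $L=\ln[3+(\eps\sqrt m+\eps^2)/\delta]$. With probability at least $1-e^{-\lambda}$ over the calibration, the block sampler generates independent showers whose law is within $\delta+\lambda/n$ of the teacher in TV. The mean number of student and teacher evaluations per shower is
\begin{equation}
1+\mathcal{O}\big(\eps\sqrt{mL}+\eps^2L\big),
\label{eq:main}
\end{equation}
with a universal constant.
\end{corollary}

The certified error falls as $1/n$, whereas a histogram of $n$ teacher showers has statistical errors of order $1/\sqrt n$. To bring the bias of every bin probability to order $1/\sqrt N$ in a production of $N$ showers, it suffices to take $\delta=1/\sqrt N$ and $n$ of order $\sqrt N$. The calibration then costs $\mathcal{O}(K/\sqrt N)$ evaluations per shower. Samples alone give no nontrivial distribution-free bound on TV~\cite{hore}. Our bound is possible because it uses the transition means of the teacher.

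Table~\ref{tab:bounds} evaluates part (a) for the step count of \cstwo. For comparison, $\mathrm{KL}(Q\|\bar P)\le\eps^2/2$ bounds the error of the uncorrected student by $\tau+\eps/2$. The checks reduce the second term by a factor of about 3000. With our constants, part (b) improves on part (a) only when $K$ exceeds about $1700\,m$, so the stepwise sampler is the one to use at $K=512$.

\begin{table}[ht]
\caption{Upper bounds for $K=512$ and $c=4$, computed from Theorem~\ref{thm:upper}(a). These are not measurements. The term $\tau$ must be added to both error columns, which also bound the change of any AUC through Eq.~\eqref{eq:auc}.}
\label{tab:bounds}
\begin{tabular}{c|c|c|c}
$\eps$ & TV, no checks & TV, with checks & Evaluations\\
\hline
0.003 & $1.5\times10^{-3}$ & $5\times10^{-7}$ & 1.9\\
0.03 & $1.5\times10^{-2}$ & $5\times10^{-6}$ & 9.2\\
0.3 & 0.15 & $5\times10^{-5}$ & 83\\
1 & 0.5 & $1.7\times10^{-4}$ & 275
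\end{tabular}
\end{table}

Next, we ask whether fewer checks could suffice. Consider any randomized sampler that knows the student, the envelope and the scales $\gamma_k$. It may evaluate any $\mu_k$ at adaptively chosen points, but has no other access to the teacher.

\begin{theorem}
\label{thm:lower}
Let $D=\lfloor\log_2(\eps/(4\delta\sqrt m))\rfloor$, and assume $D\ge1$, $\eps^2D\le m$ and $d\ge mD$. For any $K=mw$ and any scales, there is a windowed student and a family of teachers, all with $|\Delta_k|=\eps/\sqrt K$, with the following property. A sampler within TV distance $\delta$ of every teacher in the family makes, for each of them, at least $\eps\sqrt{mD}/7$ teacher evaluations on average.
\end{theorem}

\begin{proof}
Rescaling $x_k$ by known constants changes the scales at will, so we may take $\gamma_k^2=2^{-i}$ in window $i$. Reserve a separate group of $D$ coordinates for each window. Let $\Pi_k$ set group $i$ to zero if $k$ is the first step of window $i$, and let it be the identity otherwise. For sign vectors $\theta_i\in\{\pm1\}^D$, placed in group $i$, define in window $i$
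\[
\mu_k(x)=\Pi_kx+\frac{\gamma_k\,\eps}{\sqrt{KD}}\,\theta_i,\qquad M_k=\Pi_ky_{k-1}.
\]
The student does not depend on the signs. It is linear in $x_0$ and the window sums, so it is windowed, and $|\Delta_k|=\eps/\sqrt K$.

Group $i$ of $x_K$ has independent Gaussian coordinates, with mean $w2^{-i/2}\eps\,\theta_i/\sqrt{KD}$ and variance $w\sum_{i'=i}^m2^{-i'}\le2w2^{-i}$. Let $O(\theta_i)$ be the closed orthant opposite to $\theta_i$. The teacher gives it probability at most
\[
\Phi\Big(-\frac{\eps}{\sqrt{2mD}}\Big)^D\le2^{-D}e^{-z},\qquad z=\eps\sqrt{\frac{D}{\pi m}} .
\]
Here we used $2\Phi(-x)\le e^{-x\sqrt{2/\pi}}$, which is the tangent bound at zero for the concave function $\ln\Phi(-x)$.

Fix all signs except $\theta_i$. Until it evaluates a step in window $i$, the sampler has no information about $\theta_i$. Hence the probability $q_i$ that it ever does so is independent of $\theta_i$. So is the measure $\mathcal{R}$, of mass $1-q_i$, that describes output group $i$ on the event that it never does. Accuracy requires $\mathcal{R}(O(\theta_i))\le2^{-D}e^{-z}+\delta$ for every $\theta_i$. The $2^D$ orthants cover $\mathbb{R}^D$, so summing gives
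\[
q_i\ge1-e^{-z}-2^D\delta .
\]
Since $z\le1/\sqrt\pi$, we have $1-e^{-z}\ge z(1-z/2)\ge0.4\,\eps\sqrt{D/m}$. Also $2^D\delta\le\eps/(4\sqrt m)$. Thus $q_i\ge0.15\,\eps\sqrt{D/m}$, and summing over the $m$ windows proves the claim.
\end{proof}

If in addition $\delta\le\eps/(8m^{3/2})$, then $D$ and $L$ agree up to a constant factor, and the first term in Eq.~\eqref{eq:main} dominates. In this regime the worst-case number of teacher evaluations is $\Theta(\eps\sqrt{mL})$, including the logarithm. Without a student, the known worst-case lower bound for diffusion sampling is of order $\sqrt d$ up to logarithms~\cite{xun}.

Finally, we verify that $\eps\sqrt m$ can be small for a number of channels that does not grow with $K$.

\begin{proposition}
\label{prop:exist}
Let $h=1/K$, $\gamma_k=\sqrt h$ and $\mu_k(x)=x+hf(x,(k-1)h)$. For some $A\ge1$, suppose that $|f|\le A$, that $f$ is $A$-Lipschitz in each argument, and that $\nabla_xf$ is $A$-Lipschitz in $x$ in operator norm. Let $m$ divide $K$, let $0<\delta<1$, and put $R^2=2d+4\ln(m/\delta^2)$. There is a windowed student and a constant envelope with
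\[
\eps=4A^2R^2/m,\qquad\tau\le e^{\eps^2/2}\delta .
\]
\end{proposition}

\begin{proof}
In the window that starts after step $a$, let $f_a$ and $J_a$ be $f$ and $\nabla_xf$ at $(y_a,ah)$. Define
\begin{gather*}
W_k=\sqrt h\sum_{j=a+1}^k\xi_j,\qquad I_k=h^{3/2}\sum_{j=a+1}^{k-1}(k-j)\xi_j,\\
M_k=y_a+(k-a)hf_a+J_aI_k+W_{k-1}.
\end{gather*}
By induction over windows, $M_k$ depends only on $x_0$ and $Z_{k-1}$. Since $I_k-I_{k-1}=hW_{k-1}$,
\[
\Delta_k=\sqrt h\,\big[f(y_{k-1},(k-1)h)-f_a-J_aW_{k-1}\big].
\]
Suppose that $|W_k|\le R/\sqrt m$ throughout every window. Then $|y_{k-1}-y_a-W_{k-1}|\le2AR/m$, and Taylor's theorem gives
\[
\frac{|\Delta_k|}{\sqrt h}\le\frac Am+\frac{2A^2R}{m}+\frac{AR^2}{2m}\le\frac{4A^2R^2}{m}.
\]
Take $B_k=4A^2R^2\sqrt h/m$. Doob's inequality for the submartingale $\exp(m|W_k|^2/4)$ yields $Q(V)\le m2^{d/2}e^{-R^2/4}\le\delta^2$. Moreover $\E_Q(d\bar P/dQ)^2\le e^{\eps^2}$, so the Cauchy--Schwarz inequality gives $\tau=\bar P(V)\le e^{\eps^2/2}\delta$.
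\end{proof}

Here $\eps\sqrt m=4A^2R^2/\sqrt m$ tends to zero as $m$ grows. The block sampler therefore reaches error $3\delta$ with $1+o(1)$ evaluations, uniformly in $K$. A value of $m$ polynomial in $A$, $d$ and $\ln(1/\delta)$ already brings the mean below two. The hypotheses hold for the exact denoiser of any bounded data, with steps uniform in the squared signal-to-noise ratio over a finite range, because the derivatives of $f$ are then posterior cumulants of bounded variables. The proposition concerns the existence of the function $M_k$, and does not bound the size of a network that represents it.

\section{Conclusions}
\label{sec:concl}

We have shown that a single-shot diffusion model need not give up the precision of its teacher. For a causal student, the distillation error is a change in the law of the input noise, which random checks correct to a certified tolerance. The total cost tends to one evaluation as the student improves, compared with at least $K$ for speculative sampling, and the number of checks is optimal in the single-shot regime.

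The advance over \cstwo\ and later one-step models is this guarantee. We have not shown better CaloChallenge scores or wall-clock times, and we do not know what $\eps$ a trained student achieves. Since $\eps^2$ is summed over voxels, it may be large for the most granular datasets. At $K=512$ and $c=4$, our bound is below the cost of the teacher only for $\eps$ up to about 1.8. The 45-dimensional layer-energy model is a natural first test.

The certificate is also relative to the teacher, whose own differences from \geant\ remain. That teacher must inject noise, so the ancestral sampler replaces the deterministic sampler of Ref.~\cite{v2}, and the student must be trained anew. Several deterministic steps can be grouped into one $\mu_k$, at a proportionally higher cost per check. Whether the term $\eps^2L$ can be reduced, and whether the locality of showers allows a dependence on the error per voxel, remain open.

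\end{document}
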